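# Positivity and canonical bases of quiver varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Varagnolo and Vasserot that the equivariant $K$-theory of a quiver variety of type $ADE$ has a canonical basis. The proof uses no crystal basis.

**Contents**

1. Introduction
2. The quantum loop algebra
3. Braid operators
4. Background on quiver varieties
5. The involution and the metric
6. The sign and the determinant of the metric
7. Existence of the signed basis
8. An example

## 1. Introduction

Lusztig conjectured in [12] that the equivariant $K$-theory of a quiver variety has a signed basis determined by an involution and a metric, in the manner of [10]. Varagnolo and Vasserot [18] fixed the definitions and proved the conjecture for a maximal torus of the framing group. They embed the $K$-theory in a tensor product of level zero fundamental modules, and take the basis from Kashiwara's work [7], [8]. The case of the full framing group follows from the study of extremal weight modules by Nakajima [16], see also [3]. All these proofs start from the global basis of the modified quantum affine algebra.

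The proof below (Theorem 7.4) treats both groups at once. It uses no crystal, no previously constructed canonical basis, no coproduct and no $R$-matrix. There are three steps.

- The metric is positive for real $q>1$. Indeed, the normalized braid operators increase it, while a translation acts by a line bundle whose inverse is a contraction (6.2).
- Each weight space is spanned, over the fraction field, by vectors which are fixed by the involution and have norm at most $1$ at $q=\infty$. This comes from $\mathfrak{sl}_2$-theory and the same line bundle (7.2, 7.3).
- Localization gives the degree of the determinant of the metric (6.3). Hadamard's inequality then forces any basis made of such vectors to be an integral basis, orthonormal at $q=\infty$ (7.3).

Sections 2 to 5 set up the involution and the metric. The definitions and the plan of these sections are those of [18], and so are Lemmas 3.2 and 4.3.1. We prove what we need, so that no result of [18] is assumed. Lemma 7.1.1 is Lusztig's argument [9, 14.2], and Lemma 7.2 adapts the rank one step in [6] and [9]. Induction on the length of a weight is used in [7] and [16]. The limit argument in 6.2 is the classical one for Stein's matrix equation. It replaces the Casimir operator used for highest weight modules in [5, 11.7].

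## 2. The quantum loop algebra

**2.1.** Let $\mathfrak g$ be a simple Lie algebra of type $ADE$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, $i\in I$. Let $h$ be the Coxeter number and put $\rho=\sum\varpi_i$. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$, and $|\mu|^2=(\mu,\mu)$. Summing over the positive roots, we have
$$\sum_{\gamma>0}(\gamma,\xi)(\gamma,\eta)=h\,(\xi,\eta).\tag{2.1.1}$$
We write $i\sim j$ for adjacent vertices, and define $\underline i$ by $w_0\alpha_i=-\alpha_{\underline i}$. Put $\hat I=I\cup\{0\}$. Let $\alpha_0$ be minus the highest root, so that $s_0$ acts on weights by the reflection in $\alpha_0$.

**2.2.** Put $\mathbb A=\mathbb Z[q^{\pm1}]$. Let $\mathbf U$ be the quantum loop algebra of $\mathfrak g$ over $\mathbb A$, generated by $e_i^{(n)},f_i^{(n)},k_i^{\pm1}$, $i\in\hat I$. The ring automorphism $u\mapsto\bar u$ fixes $e_i$ and $f_i$, and the ring anti-automorphism $\tau$ exchanges them. Both invert $q$ and $k_i$. On a vector of weight $\mu$ the element $k_i$ acts by $q^{(\mu,\alpha_i)}$.

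## 3. Braid operators

**3.1.** Let $T_i$ be Lusztig's operator $T''_{i,1}$, on $\mathbf U$ and on its integrable modules [9]. For a weight $\xi$, let $T_\xi$ be the element of the extended affine braid group attached to the translation $\gamma\mapsto\gamma-(\xi,\gamma)\delta$.

If $\xi$ is dominant, this translation inverts the affine roots $\gamma+m\delta$ with $\gamma>0$ and $0\le m<(\xi,\gamma)$. Apply $T_\xi$ to an element of weight $\mu$, one factor $T_i$ at a time, and record at each step the integer $n=(\nu,\alpha_i)$, where $\nu$ is the current weight. Then
$$\text{each }n\text{ has the form }(\mu,\gamma)\text{ with }\gamma>0,\qquad\textstyle\sum n=h\,(\xi,\mu).\tag{3.1.1}$$

Put $\theta_i=T_{\varpi_i}$, and choose signs $o_i$ with $o_i=-o_j$ if $i\sim j$. By [1], the Drinfeld generators are
$$x^+_{ir}=o_i^r\theta_i^{-r}(e_i),\qquad x^-_{ir}=o_i^r\theta_i^{r}(f_i),\qquad i\in I,\ r\in\mathbb Z.$$
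The $\theta_i$ commute. They fix the $k_j$, and they fix the $x^\pm_{jr}$ with $j\ne i$. Moreover $\tau(x^\pm_{ir})=x^\mp_{i,-r}$.

**3.2. Lemma.** *We have* $\overline{x^+_{ir}}=-q^{hr}\,T_{w_0}(k_{\underline i}^{-1}x^-_{\underline ir})$ *and* $\overline{x^-_{ir}}=-q^{hr}\,T_{w_0}(x^+_{\underline ir}k_{\underline i})$.

*Proof.* On elements of weight $\gamma$, the conjugate of $T_i$ by the bar involution is $(-q)^{-(\gamma,\alpha_i)}T_i^{-1}$, see [9, 37.2.4]. By (3.1.1) the conjugate of $\theta_i$ is $(-q)^{-h(\varpi_i,\gamma)}T_{-\varpi_i}^{-1}$. Since lengths add, $T_{-\varpi_i}T_{w_0}=T_{w_0}\theta_{\underline i}$. Now use
$$T_{w_0}^{-1}(e_i)=-k_{\underline i}^{-1}f_{\underline i},\qquad T_{w_0}^{-1}(f_i)=-e_{\underline i}k_{\underline i},\qquad o_io_{\underline i}=(-1)^h.$$
The last identity holds because $i\mapsto\underline i$ preserves the bipartition except in type $A_{2n}$, which is the only type with $h$ odd. ∎

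**3.3.** Let $M$ be an integrable module. If $i\in\hat I$ and $n=(\nu,\alpha_i)\ge0$, put
$$S_i=(-q)^{-n}T_i:M_\nu\xrightarrow{\ \sim\ }M_{s_i\nu}.$$
Over a field in which $q$ is not a root of unity, any $x\in M_\nu$ is a sum $\sum_{r\ge0}f_i^{(r)}x_r$ with $x_r\in M_{\nu+r\alpha_i}$ and $e_ix_r=0$. By [9, 5.2.2],
$$S_ix=\sum_r(-1)^rq^{r(n+r+1)}f_i^{(n+r)}x_r.\tag{3.3.1}$$
In particular $S_i-f_i^{(n)}$ maps into $f_i^{n+1}M_{\nu+\alpha_i}$. Note that $|\nu+r\alpha_i|>|\nu|$ for $r>0$.

Since $2\rho$ is in the root lattice, $T_{2\rho}$ acts on $M$. For a dominant weight $\mu$, put
$$\Theta=(-q)^{-h(2\rho,\mu)}T_{2\rho}:M_\mu\to M_\mu.$$
By (3.1.1), $\Theta$ is a product of operators $S_i$. Every weight in the orbit of $\mu$ is also reached from $\mu$ by such operators.

## 4. Background on quiver varieties

**4.1.** Fix a dominant weight $\lambda$ and spaces $W_i$ of dimension $(\lambda,\alpha_i)$. For $\mu=\lambda-\sum v_i\alpha_i$, let $Q_\mu$ be the quiver variety [14]. Its points are the classes of stable representations of the doubled framed quiver on $V\oplus W$, with $\dim V_i=v_i$, which satisfy the moment map equation. Stability means that the paths from $V$ to $W$ have no common kernel. If $Q_\mu$ is not empty, it is smooth and symplectic of dimension
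$$d=|\lambda|^2-|\mu|^2.$$
The variety $Q_\lambda$ is a point.

The group $G=\prod GL(W_i)$ acts on $Q_\mu$, and $\mathbb C^\times$ acts by scaling all arrows. Let $\mathcal V=\bigoplus\mathcal V_i$ and $\mathcal W=\bigoplus\mathcal W_i$ be the tautological bundles. Let $q$ be the character of $\mathbb C^\times$ for which the arrows are equivariant maps $\mathcal V_i\to q\mathcal V_j$, $\mathcal V_i\to q\mathcal W_i$, $\mathcal W_i\to q\mathcal V_i$. The symplectic form has weight $2$, and the canonical bundle is $q^{-d}$.

Let $\kappa:F_\mu\hookrightarrow Q_\mu$ be the zero fiber of the projective map to the affine quotient. It consists of the points which have a limit under $z\in\mathbb C^\times$ as $z\to\infty$.

**Convention.** The group $H$ is either $G$ or its diagonal torus $\mathbb T$. Let $R$ be its representation ring, $\mathbf R=R[q^{\pm1}]$, and $\mathbb K$ the fraction field of $\mathbf R$. The involution $\dagger$ of $\mathbf R$ fixes $q$ and dualizes $H$-modules. The bar involution fixes $R$ and inverts $q$. In a formula, $d$ is computed on the weight space at hand.

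**4.2.** Put
$$M_\mu=K^{H\times\mathbb C^\times}(F_\mu),\qquad M'_\mu=K^{H\times\mathbb C^\times}(Q_\mu),\qquad M=\bigoplus M_\mu,\qquad M'=\bigoplus M'_\mu.$$
Let $1_\lambda$ be the class of the point $Q_\lambda$. For $x\in M$ and $y\in M'$, put $(x:y)=\chi(x\otimes y)\in\mathbf R$.

Let $X_i\subset Q_\mu\times Q_{\mu-\alpha_i}$ be the Hecke correspondence, formed by the pairs $x\subset x'$. It is smooth and Lagrangian, and it carries the line bundle $L=\mathcal V'_i/\mathcal V_i$. Orient the Dynkin diagram and put $l_i=(\mu,\alpha_i)+v_i$. Define invertible classes $A_i^\pm$ on $X_i$ by
$$A^-_i=(-1)^{v_i+\sum_{j\to i}v_j}\,(q^{-1}L)^{l_i}\det\mathcal V_i,\qquad A_i^+A_i^-=(-q)^{\dim X_i}\,\Omega_{X_i},\tag{4.2.1}$$
where $\Omega_{X_i}$ is the canonical bundle. We use the following results of Nakajima [14, 7.3.5, 9.4.1, 12.2.1, 12.3.2].

1. The $\mathbf R$-modules $M$, $M'$ are free of finite rank, and the pairing $(\ :\ )$ is perfect. The modules for $\mathbb T$ are obtained from those for $G$ by extension of scalars.
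2. The algebra $\mathbf U$ acts on $M$ and $M'$, with weight spaces $M_\mu$ and $M'_\mu$. The element $x^\pm_{ir}$ acts by convolution with $A_i^\pm(q^{-h}L)^r$.
3. The vector $1_\lambda$ generates $M$ over $\mathbf R\otimes_{\mathbb A}\mathbf U$.

For the integral form of $\mathbf U$ see also [2]. The operators in 2 are those of [17, §6], conjugated by a line bundle and multiplied by $q^{(1-h)r}$. This is the normalization chosen in [18]. The relation between $A_i^+$ and $A_i^-$ is [17, Lemma 6.5].

The map $\kappa_*:M\to M'$ is $\mathbf U$-linear. It is invertible over $\mathbb K$ by the localization theorem [4, §5.10].

**4.3.** At a vertex $k$, a representation gives a complex
$$V_k\xrightarrow{\ \mathrm{out}\ }W_k\oplus\bigoplus_{j\sim k}V_j\xrightarrow{\ \mathrm{in}\ }V_k.$$
The reflection functor $\Sigma_k$ replaces $V_k$ by $\ker(\mathrm{in})$, and the two maps by the inclusion and $\mathrm{out}\circ\mathrm{in}$. When $\mathrm{in}$ is surjective we call the step *regular*. The effect of a regular step on equivariant classes is
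$$V_k\longmapsto qW_k+q\sum_{j\sim k}V_j-q^2V_k.\tag{4.3.1}$$

Given a stable representation $x$, form its transpose $x^\dagger$ and apply the $\Sigma_k$ along a reduced expression of $w_0$. By [11], [13], [15], all the steps are regular, the result $\omega(x)$ does not depend on the expression, and $\omega:Q_\mu\to Q_{w_0\mu}$ is an isomorphism.

The map $\omega$ commutes with $\mathbb C^\times$, so it takes $F_\mu$ to $F_{w_0\mu}$. It intertwines $g$ with ${}^tg^{-1}$, so $\omega^*$ is $\dagger$-semilinear.

**Lemma.**

1. *There are elements $\mathcal U_i\in\mathbf R$, independent of $\mu$, such that $\omega^*\mathcal V_{\underline i}=\mathcal U_i-q^h\mathcal V_i^*$.*
2. *The map $(x,x')\mapsto(\omega x',\omega x)$ is an isomorphism $X_i\to X_{\underline i}$. Writing $\omega^*$ for its pull-back too, we have $\omega^*L=q^hL^{-1}$.*

*Proof.* Let $E_i$ be the simple representation at the vertex $i$, with $W=0$. Write $w_0=s_{\underline i}w$, so that $w\alpha_i=\alpha_{\underline i}$.

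Suppose that $y\ne1$ takes $\alpha_j$ to a simple root, and choose $k$ with $y\alpha_k<0$. If $k\not\sim j$, split off $s_k$ from the right of $y$. If $k\sim j$, then $ys_k\alpha_j<0$, and we split off $s_js_k$, which takes $\alpha_j$ to $\alpha_k$. Repeating this gives a reduced expression of $w$ in blocks of two kinds.

The functor of a block of the first kind fixes $E_j$. That of a block of the second kind takes $E_j$ to a module of class $E_j+qE_k$, and then to $qE_k$. All these steps are regular. The inversions of $w$ are the positive roots $\gamma\ne\alpha_i$. Each block of the second kind accounts for two of them, both with $(\gamma,\alpha_i)=\pm1$, and each block of the first kind for one with $(\gamma,\alpha_i)=0$. By (2.1.1) there are $h-2$ blocks of the second kind. So $w$ takes $E_i$ to $q^{h-2}E_{\underline i}$.

The substitutions (4.3.1) are affine, and their linear parts satisfy the braid relations, since they form the Burau representation. The linear part for $w_0$ therefore takes $E_i$ to $-q^hE_{\underline i}$. This gives Claim 1.

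For $(x,x')\in X_i$ we have an exact sequence $0\to E_i\to x'^\dagger\to x^\dagger\to0$. By the snake lemma it stays exact under the regular steps of $w$. The last functor $\Sigma_{\underline i}$ kills $E_{\underline i}$, for which the map $\mathrm{in}$ has a one-dimensional cokernel. So the snake lemma now gives
$$0\to\omega x'\to\omega x\to E_{\underline i}\to0.$$
We get closed embeddings $X_i\to X_{\underline i}\to X_i$, and these must be isomorphisms. The formula for $\omega^*L$ follows from Claim 1 by taking determinants. ∎

## 5. The involution and the metric

**5.1.** Let $\mathbb D$ be Serre–Grothendieck duality on $M$ and $M'$, and put $D=q^{d/2}\mathbb D$. Conjugation by $D$ replaces an invertible kernel $K$ on $X_i$ by $(-q)^{\dim X_i}\Omega_{X_i}K^{-1}$, see [10, 9.5] and [17, 5.2]. Hence (4.2.1) says that
$$Dx^\pm_{ir}D^{-1}\text{ is the convolution with }A_i^\mp(q^{-h}L)^{-r}.\tag{5.1.1}$$

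**Proposition.** *There is a class $c$, equal on each $Q_\mu$ to an equivariant line bundle up to sign, such that the operator*
$$\beta=T_{w_0}\,c\,\omega^*D$$
*on $M$ and $M'$ fixes $1_\lambda$ and satisfies $\beta(ux)=\bar u\,\beta(x)$ for $u\in\mathbf U$. The operator $\beta$ is an $R$-linear involution which commutes with $\kappa_*$, and these properties determine it.*

*Proof.* By Lemma 3.2, we want conjugation by $c\,\omega^*D$ to take $x^+_{\underline ir}$ to $-q^{hr}k_i^{-1}x^-_{ir}$, and $x^-_{\underline ir}$ to $-q^{hr}x^+_{ir}k_i$. By (5.1.1) and Lemma 4.3.2, conjugation by $\omega^*D$ takes $x^\pm_{\underline ir}$ to the convolution with
$$q^{hr}\,\omega^*(A^\mp_{\underline i})\,(q^{-h}L)^r$$
on $X_i$, in the direction of $x_{ir}^\mp$. So the first requirement holds if, on $X_i$,
$$c_{\mu-\alpha_i}/c_\mu=-q^{2-(\mu,\alpha_i)}\,A_i^-/\omega^*A^-_{\underline i}.\tag{5.1.2}$$
The second requirement is the inverse equation, because $\omega^*$ preserves the product $A^+A^-$.

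Let us solve (5.1.2). Let $u_i$ be the rank of $\mathcal U_i$. At the pair $(\omega x',\omega x)$, the integer $v_{\underline i}$ is $u_i-v_i-1$ and the exponent $l_{\underline i}$ is $u_i+1-l_i$. Lemma 4.3 gives
$$\omega^*A^-_{\underline i}=\pm\,(q^{h-1}L^{-1})^{u_i+1-l_i}\,q^{-h(v_i+1)}\,L\,\det\mathcal U_i\,\det\mathcal V_i.$$
So the right side of (5.1.2) is $\sigma_i(\mu)\,L^{u_i}(\det\mathcal U_i)^{-1}$, with $\sigma_i(\mu)\in\pm q^{\mathbb Z}$.

In $\sigma_i(\mu)$ the exponents of $q$ and of $-1$ are affine functions of $(v_j)$. For $q$, the matrix of linear parts is a combination of the identity and the Cartan matrix. For $-1$, its $(i,j)$ entry is, modulo $2$, the number of arrows $j\to i$ plus the number of arrows $\underline j\to\underline i$. Both matrices are symmetric, the second one modulo $2$. Hence $\sigma_i(\mu)=\varphi(\mu-\alpha_i)/\varphi(\mu)$ for some function $\varphi$ with values in $\pm q^{\mathbb Z}$, and
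$$c_\mu=\varphi(\mu)\bigotimes_i\det(\mathcal V_i\otimes\mathcal U_i^*)$$
is a solution.

Now $\beta$ is a bijection of $M_\lambda=\mathbf R1_\lambda$. After multiplying $c$ by a unit of $\mathbf R$, it fixes $1_\lambda$. It is $R$-linear and commutes with $\kappa_*$ by construction. Uniqueness and the identity $\beta^2=1$ follow from 4.2.3 on $M$, and then on $M'$ because $\kappa_*$ is invertible over $\mathbb K$. ∎

**5.2.** On $M'$ put $\beta'=q^d\beta$. Define pairings on $M\times M'$, $M\times M$ and $M'\times M'$ by
$$(x\|y)=(x:\mathbb D\beta y),\qquad(x|y)=(x\|\kappa_*y),\qquad(x|y)'=(\kappa_*^{-1}x\|y).$$
They are linear in $x$ and $\dagger$-semilinear in $y$, and distinct weight spaces are orthogonal. The last one takes values in $\mathbb K$.

*Remark.* These are the involutions and pairings of [18, 6.1 and 6.3]. There, the solution of (5.1.2) is given in closed form and is written $b_\lambda c_\lambda$. We do not need that formula. The expression used there for $(x\|y)$ comes from replacing $\beta$ by $\beta^{-1}$ in ours. The $\mathbf U$-action in [18] is also conjugated by a character of $G$ on each weight space, which changes neither the involutions nor the pairings.

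**Proposition.**

1. *For each $i\in\hat I$, the operators $e_i$ and $f_i$ are adjoint for $q^{d/2}(\ |\ )$.*
2. *We have $(x|y)=(y|x)^\dagger$ and $\overline{(x|y)}=q^d(\beta x|\beta y)$.*
3. *The pairing $(\ \|\ )$ is perfect, and $(\beta x\|y)=\overline{(x\|\beta'y)}$.*

*Proof.* By (5.1.1) and the projection formula, $(ux:Dy)=(x:D\tau(u)y)$ for $u=x^\pm_{ir}$. Hence this holds for all $u\in\mathbf U$. Since $q^{d/2}(x\|y)=(x:D\beta y)$, Claim 1 follows.

By 4.2.3, a sesquilinear form on $M$ with orthogonal weight spaces, for which $e_i$ and $f_i$ are adjoint, is determined by its value at $(1_\lambda,1_\lambda)$. Apply this to $\langle x,y\rangle=q^{d/2}(x|y)$, to $\langle y,x\rangle^\dagger$ and to $\overline{\langle\beta x,\beta y\rangle}$. All three take the value $1$ there, which gives Claim 2.

The identity in Claim 3 is Claim 2 read through $\kappa_*$. The pairing is perfect because $(\ :\ )$ is perfect and $\mathbb D\beta$ is bijective. ∎

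Let $x,y$ have weight $\nu$ and be killed by $e_i$. Put $m=(\nu,\alpha_i)$. For $0\le r\le m$, Claim 1 gives
$$(f_i^{(r)}x|f_i^{(r)}y)=p_{m,r}\,(x|y),\qquad p_{m,r}=q^{-r(m-r)}\begin{bmatrix}m\\ r\end{bmatrix}\in1+q^{-1}\mathbb N[q^{-1}].\tag{5.2.1}$$
It also shows that $f_i^{(r)}x$ is orthogonal to the image of $f_i^{r+1}$.

## 6. The sign and the determinant of the metric

**6.1. Lemma.** *Let $\mu\ne\lambda$ be dominant. Each eigenvalue of $\Theta$ on $M_\mu$ has the form $\pm zq^k$, with $z$ a character of $\mathbb T$ and $k>0$.*

*Proof.* We may assume that $H=\mathbb T$. The automorphism $T_{2\rho}=\prod\theta_i^2$ takes $x^\pm_{ir}$ to $x^\pm_{i,r\mp2}$. By 4.2.2, conjugation by the line bundle $\det(q^{-h}\mathcal V)^2$ has the same effect. By 4.2.3, these two operators on $M$ differ by a unit of $\mathbf R$. We have $(2\rho,\mu)=(2\rho,\lambda)-2\operatorname{rk}\mathcal V$. So there is a single unit $u$ such that
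$$\Theta=u\,(\det\mathcal V)^2$$
on all dominant weight spaces.

No weight of $M$ is longer than $\lambda$. Thus on $M_\lambda$ each factor $S_i$ of $\Theta$ equals $f_i^{(n)}$, and $\Theta$ commutes with $\beta$. Hence $u=\bar u$, that is, $\pm u$ is a character of $\mathbb T$.

By localization, the eigenvalues of $\det\mathcal V$ are its characters at the fixed points of $\mathbb T\times\mathbb C^\times$. By stability, $\mathcal V$ embeds in a direct sum of bundles $q^k\mathcal W_j$ with $k\ge1$. Finally $\mathcal V\neq0$, because $\mu\ne\lambda$. ∎

**6.2.** Let $H_c\subset H$ be the maximal compact subgroup of unitary elements. For $g\in H_c$ and a real number $t>1$, evaluate characters at $g$ and set $q=t$. Then $\dagger$ becomes complex conjugation, and $(\ |\ )$ becomes a Hermitian form on a finite dimensional complex vector space.

**Proposition.** *This Hermitian form is positive semidefinite.*

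*Proof.* We work in the specialized module, by descending induction on $|\mu|$. Let $\mu$ be dominant and let $\nu$ be in its orbit. Suppose that $n=(\nu,\alpha_i)\ge0$, and decompose $x\in M_\nu$ as in 3.3. Since $p_{n+2r,r}=p_{n+2r,n+r}$, formulas (3.3.1) and (5.2.1) give
$$(S_ix|S_ix)-(x|x)=\sum_{r\ge1}\bigl(t^{2r(n+r+1)}-1\bigr)\,p_{n+2r,r}(t)\,(x_r|x_r).$$
The right side is $\ge0$, because the weights of these $x_r$ are longer than $\mu$. So the bijections $S_i$ do not decrease the form, and it is enough to treat $M_\mu$.

The case $\mu=\lambda$ is clear. Otherwise the eigenvalues of $\Theta$ have modulus $>1$ by Lemma 6.1. As $\Theta$ is a product of operators $S_i$, we get
$$(x|x)\ge(\Theta^{-1}x|\Theta^{-1}x)\ge(\Theta^{-2}x|\Theta^{-2}x)\ge\cdots,$$
and this sequence tends to $0$. ∎

**6.3.** The *width* of a non-zero Laurent polynomial in $q$ is its top degree minus its bottom degree. Over a domain, widths add under multiplication.

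**Proposition.** *Let $N$ be the rank of $M_\mu$, and let $\Delta$ be the Gram determinant of $(\ |\ )$ in an $\mathbf R$-basis of $M_\mu$. Then $\Delta$ is non-zero and has width $Nd$.*

*Proof.* We may assume that $H=\mathbb T$. Since $\mathbb D\beta$ is bijective, $\Delta$ is a unit times the Gram determinant of the bilinear form $(x:\kappa_*y)$. In particular $\Delta\ne0$. From now on we use this bilinear form, and we replace $R$ by its fraction field.

Let $Y_s$ be the components of the fixed locus of $\mathbb C^\times$ in $Q_\mu$. They are smooth and projective. Choose a basis of each $K^{\mathbb T}(Y_s)$, and let $N_s$ be its cardinality. By localization, the direct images of these bases form a $\mathbb K$-basis $J$ of $\mathbb KM_\mu$. Thus $\sum N_s=N$.

Let $\mathcal E$ be an equivariant bundle on $Y_s$ whose $\mathbb C^\times$-weights $w$ are non-zero. The class $\Lambda(\mathcal E)=\sum(-1)^j\wedge^j\mathcal E^*$ is a Laurent polynomial in $q$ whose extreme coefficients are invertible, and whose extreme degrees differ by $\sum|w|$. So multiplication by $\Lambda(\mathcal E)$ has a determinant of width $N_s\sum|w|$.

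Let $\mathcal N_s$ be the normal bundle of $Y_s$ in $Q_\mu$. The Gram matrix of $J$ is block diagonal, with entries $\chi(Y_s,e\otimes e'\otimes\Lambda(\mathcal N_s))$. Each block is the product of a matrix independent of $q$ and the matrix of multiplication by $\Lambda(\mathcal N_s)$. So the Gram determinant of $J$ has width $\sum_sN_s\sum_w|w|$, where $w$ runs over the weights of $\mathcal N_s$.

Next we compare $J$ with a basis of $M_\mu$. The Białynicki-Birula decomposition filters $F_\mu$ by closed subsets whose strata are affine space bundles over the $Y_s$, see [14, §7]. The normal bundle of $Y_s$ in its stratum is the part $\mathcal N_s^-$ of $\mathcal N_s$ with $w<0$. Pull back the chosen bases to the strata, and extend them to the closures. By the Thom isomorphism and excision, the resulting $N$ classes generate $M_\mu$. So they form a basis.

The matrix of $J$ in this basis is block triangular, and its diagonal blocks are the multiplications by $\Lambda(\mathcal N_s^-)$. Therefore $\Delta$ has width
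$$\sum_sN_s\Bigl(\sum_w|w|-2\sum_{w<0}|w|\Bigr)=\sum_sN_s\sum_ww.$$
The symplectic form matches the tangent weights $w$ and $2-w$. So $\sum_ww=d$ for each $s$. ∎

## 7. Existence of the signed basis

**7.1.** For $a,b\in\mathbb K$, write $a\equiv b$ if $a-b$ is the quotient of an element of $q^{-1}R[q^{-1}]$ by an element of $1+q^{-1}R[q^{-1}]$. Let $\partial$ be the multiplicity of the trivial $H$-module, applied to each coefficient of a series in $R((q^{-1}))$. On $R$ it is integration over $H_c$.

A family $C\subset M$ is *canonical* if its elements are fixed by $\beta$ and $(b|b')\equiv\delta_{b,b'}$ for $b,b'\in C$. A *canonical basis* is a canonical family which is an $\mathbf R$-basis. A vector $x\in M$ is *short* if $\beta x=x$ and
$$\limsup_{t\to\infty}\,(x|x)(g,t)\le1\qquad\text{for all }g\in H_c.$$
The elements of a canonical family are short.

**Lemma.**

1. *Let $B$ be a canonical basis of $M$ or of a weight space, and let $x$ be in its span. If $\beta x=x$ and $\partial(x|x)\in1+q^{-1}\mathbb Z[[q^{-1}]]$, then $x=\pm zb$ with $b\in B$ and $z$ an irreducible character of $H$.*
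2. *Let $C$ be a canonical family, and let $\pi$ be the orthogonal projection onto $C^\perp$ over $\mathbb K$. For each $\beta$-fixed $x\in M$ there is a $\beta$-fixed $x^C\in x+\mathbf RC$ with $(x^C|b)\equiv0$ for all $b\in C$. Moreover $(x^C|y^C)\equiv(\pi x|\pi y)$.*

*Proof.* In Claim 1 the coordinates of $x$ are bar-invariant. So their largest degree $k$ is $\ge0$. Let $r_b\in R$ be their coefficients in degree $k$. The top term of $\partial(x|x)$ is $q^{2k}\sum_b\partial(r_br_b^\dagger)$. Hence $k=0$ and $\sum_b\partial(r_br_b^\dagger)=1$, which gives the claim.

In Claim 2, let $k$ be the largest degree of the $(x|b)$, $b\in C$, and let $r_b$ be the coefficient of $q^k$ in $(x|b)$. If $k>0$, subtract $(q^k+q^{-k})\sum r_bb$ from $x$. If $k=0$, subtract $\sum r_bb$. This lowers $k$, and we stop when $k<0$. If $\Gamma\equiv1$ is the Gram matrix of $C$, then
$$(x^C|y^C)-(\pi x|\pi y)=\sum_{b,b'}(x^C|b)\,(\Gamma^{-1})_{bb'}\,(b'|y^C)\equiv0.\qquad∎$$

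**7.2. Lemma.** *Fix $i\in\hat I$, a weight $\nu$, and an integer $k$ with $0\le k\le m=(\nu,\alpha_i)$. Assume that $M_{\nu+r\alpha_i}$ has a canonical basis for each $r>0$.*

1. *The space $f_i^{k+1}\mathbb KM_{\nu+\alpha_i}$ is spanned by a canonical family $C$.*
2. *If $x\in M_\nu$ is short, so is $(f_i^{(k)}x)^C$.*
3. *If $M_\nu$ also has a canonical basis, then $f_i^k\mathbb KM_\nu$ is spanned by a canonical family.*

*Proof.* We use descending induction on $m$. Claim 1 is trivial if $M_{\nu+\alpha_i}=0$. In general it is Claim 3 for $\nu+\alpha_i$ and $k+1$.

Let $C_0$ be the family given by Claim 1 for $k=0$. Let $\pi_0$ and $\pi$ be the projections onto $C_0^\perp$ and $C^\perp$. The metric is non-degenerate on $M_{\nu+\alpha_i}$, so $C_0^\perp$ is the kernel of $e_i$ in $\mathbb KM_\nu$. Hence $f_i^{(k)}\pi_0x$ is orthogonal to $C$. It differs from $f_i^{(k)}x$ by an element of $\mathbb KC$, so it equals $\pi f_i^{(k)}x$. For $\beta$-fixed $x,y\in M_\nu$, Lemma 7.1.2 and (5.2.1) now give
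$$\bigl((f_i^{(k)}x)^C\,\big|\,(f_i^{(k)}y)^C\bigr)\equiv p_{m,k}\,(\pi_0x|\pi_0y).\tag{7.2.1}$$
By Proposition 6.2 we have $0\le(\pi_0x|\pi_0x)\le(x|x)$ at $(g,t)$ for large $t$. Claim 2 follows.

Let $B$ be a canonical basis of $M_\nu$. By Lemma 7.1.1, each element of $C_0$ has the form $\pm zb$ with $b\in B$. Here $zz^\dagger=1$, and distinct elements give distinct $b$. So we may assume that $C_0\subset B$. For $b,b'\in B\setminus C_0$ we then have $(\pi_0b|\pi_0b')\equiv\delta_{b,b'}$. By (7.2.1), the family
$$C\ \cup\ \{(f_i^{(k)}b)^C\mid b\in B\setminus C_0\}$$
is canonical. It spans $f_i^k\mathbb KM_\nu$, because $f_i^{(k)}C_0\subset\mathbb KC$. ∎

**7.3. Proposition.** *Each weight space of $M$ has a canonical basis.*

*Proof.* Let $\mu$ be dominant, and assume the statement for all weights longer than $\mu$. Let $\nu$ run over the orbit of $\mu$.

*Step 1. The short vectors span $\mathbb KM_\nu$.* Let $P_\nu$ be the quotient of $\mathbb KM_\nu$ by the span of its short vectors. The involution $\beta$ acts on it. If $n=(\nu,\alpha_i)\ge0$, apply Claims 1 and 2 of Lemma 7.2 with $k=n$. They show that $f_i^{n+1}\mathbb KM_{\nu+\alpha_i}$ maps to zero in $P_{s_i\nu}$, and that $f_i^{(n)}$ induces a map $P_\nu\to P_{s_i\nu}$. By 3.3, the operator $S_i$ induces the same map. This map is therefore surjective, and it commutes with $\beta$.

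So it is enough to show that $P_\mu=0$. For $\mu=\lambda$ this holds because $1_\lambda$ is short. For $\mu\ne\lambda$, the operator $\Theta$ acts on $P_\mu$ and commutes with $\beta$, so its determinant is bar-invariant. If $P_\mu\ne0$, this determinant is $\pm zq^k$ with $k>0$ by Lemma 6.1. This is a contradiction.

*Step 2. Any $\mathbb K$-basis $b_1,\dots,b_N$ of $\mathbb KM_\nu$ made of short vectors is a canonical basis of $M_\nu$.* Let $\Gamma$ be its Gram matrix. By Proposition 6.2 and the Cauchy–Schwarz inequality, the entries of $\Gamma(g,t)$ stay bounded as $t\to\infty$. So they belong to $R[q^{-1}]$. By Proposition 5.2.2 they involve only the powers $q^0,\dots,q^{-d}$. Thus $\det\Gamma$ involves only $q^0,\dots,q^{-Nd}$.

Let $a\in\mathbf R$ be the determinant of $b_1,\dots,b_N$ in an $\mathbf R$-basis of $M_\nu$. Then
$$\det\Gamma=aa^\dagger\Delta,$$
and $\Delta$ already has width $Nd$ by Proposition 6.3. Hence $a$ has width $0$, and the constant term $\Gamma_0$ of $\Gamma$ has a non-zero determinant.

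At each point of $H_c$, the matrix $\Gamma_0$ is positive semidefinite with diagonal entries $\le1$. By Hadamard's inequality, $0\le\det\Gamma_0\le1$, and the value $1$ occurs only where $\Gamma_0$ is the identity. The integral $\partial(\det\Gamma_0)$ is positive, and it is an integer. So $\det\Gamma_0=1$ everywhere, and $\Gamma_0$ is the identity.

Finally, the only coefficient of $a$ divides the top coefficient of $\det\Gamma$, which is $1$. So $a$ is a unit. ∎

**7.4.** Lusztig's sets are
$$\mathcal B=\{b\in M\mid\beta b=b,\ \partial(b|b)\in1+q^{-1}\mathbb Z[q^{-1}]\},$$
$$\mathcal B'=\{b\in M'\mid\beta'b=b,\ \partial(b|b)'\in1+q^{-1}\mathbb Z[[q^{-1}]]\}.$$
The proof below shows that the values of $(\ |\ )'$ expand in $R((q^{-1}))$, so the second definition makes sense. For $H=\mathbb T$, the following statement is Theorem B of [18].

**Theorem.**

1. *The sets $\mathcal B$ and $\mathcal B'$ are signed bases of the $\mathbb A$-modules $M$ and $M'$. If $b_1\ne-b_2$, then*
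$$\partial(b_1|b_2)\in\delta_{b_1,b_2}+q^{-1}\mathbb Z[q^{-1}]\quad\text{for }b_1,b_2\in\mathcal B,$$
$$\partial(b_1|b_2)'\in\delta_{b_1,b_2}+q^{-1}\mathbb Z[[q^{-1}]]\quad\text{for }b_1,b_2\in\mathcal B'.$$
2. *These signed bases are dual for $\partial(\ \|\ )$. That is, for each $b\in\mathcal B$ there is a unique $b'\in\mathcal B'$ with $\partial(b\|b')=1$, and $\partial(b\|b'')=0$ for all $b''\in\mathcal B'\setminus\{\pm b'\}$.*

*Proof.* Let $B$ be the union of the bases given by Proposition 7.3, and let $\Gamma\equiv1$ be its Gram matrix. Let $z$ run over the irreducible characters of $H$. The elements $zb$, $b\in B$, form an $\mathbb A$-basis of $M$ and are fixed by $\beta$. By the orthogonality of characters, they are orthonormal for $\partial(\ |\ )$ modulo $q^{-1}\mathbb Z[q^{-1}]$. Lemma 7.1.1 gives $\mathcal B=\{\pm zb\}$.

By Proposition 5.2.3, there is an $\mathbf R$-basis $\{b^*\}$ of $M'$ dual to $B$ for $(\ \|\ )$, and its elements are fixed by $\beta'$. For $b,b_1\in B$ we have
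$$(\kappa_*^{-1}b^*|b_1)=(b_1\|b^*)^\dagger=\delta_{b,b_1}.$$
So $\kappa_*^{-1}b^*=\sum_{b_1}(\Gamma^{-1})_{bb_1}b_1$, and the Gram matrix of $\{b^*\}$ for $(\ |\ )'$ is $\Gamma^{-1}\equiv1$. The proof of Lemma 7.1.1 applies to $M'$, $\beta'$ and $(\ |\ )'$ without change. It gives $\mathcal B'=\{\pm zb^*\}$, and Claim 1 follows.

For Claim 2, note that $\partial(zb\|z_1b_1^*)=\delta_{b,b_1}\,\partial(zz_1^\dagger)=\delta_{b,b_1}\delta_{z,z_1}$. ∎

## 8. An example

Take $\mathfrak g=\mathfrak{sl}_2$, $\lambda=2\varpi_1$ and $H=\mathbb T$, and write $\mathcal W=z_1+z_2$. Then $Q_0=T^*\mathbb P^1$ and $N=d=2$. On $F_0=\mathbb P^1$ we have $\mathcal V=q\mathcal E$, where $\mathcal E$ is the tautological line bundle. The vectors
$$f_11_\lambda=\mathcal E^2,\qquad\pm e_01_\lambda=q^{-1}\mathcal E^3$$
are short. Their Gram matrix is
$$\Gamma=\begin{pmatrix}1+q^{-2}&q^{-1}\mathcal W^\dagger\\ q^{-1}\mathcal W&1+q^{-2}\end{pmatrix},\qquad\det\Gamma=(1-q^{-2}z_1/z_2)(1-q^{-2}z_2/z_1).$$
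The determinant has width $4=Nd$, and the two vectors form a canonical basis.

On $M_0$, each of $S_0$ and $S_1$ has the eigenvalues $1$ and $-q^2$, so neither is strictly expanding. Their product $\Theta$ has the eigenvalues $q^2z_1/z_2$ and $q^2z_2/z_1$, in agreement with Lemma 6.1.
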